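\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{\bf Large-time behaviour of $u_t=\Delta_p u^m$ on bounded domains:
a short proof by explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stan and V\'azquez proved that nonnegative solutions of the Dirichlet problem for
$u_t=\Delta_p u^m$ approach a separable solution in relative error, with the sharp rate
$1/t$ if $m(p-1)>1$ and without a rate if $m(p-1)=1$. We give short proofs of both
theorems for all $p>1$ and all nontrivial integrable data. The first is obtained from the
comparison principle, by sliding one explicit subsolution through the domain. For the
second we add barriers which are time-dependent powers of the first eigenfunction.
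\end{abstract}

\section{Introduction}

This note concerns the large-time behaviour of the doubly nonlinear equation (DNLE) with
zero boundary values,
\begin{equation}\label{DNLE}
\left\{\begin{array}{ll}
u_t=\Delta_p u^m &\text{in }(0,\infty)\times\Omega,\\
u(0,\cdot)=u_0 &\text{in }\Omega,\\
u=0 &\text{on }(0,\infty)\times\partial\Omega,
\end{array}\right.
\end{equation}
where $m>0$, $p>1$ and $\Delta_pw=\operatorname{div}(|\nabla w|^{p-2}\nabla w)$.
Throughout, $\Omega\subset\R^N$ is a bounded connected open set of class $C^{2,\alpha}$,
and $u_0\in L^1(\Omega)$ is nonnegative and not identically zero. We treat the degenerate
case $m(p-1)>1$ and the quasilinear case $m(p-1)=1$.

For the porous medium equation ($p=2$, $m>1$) the sharp result is due to Aronson and
Peletier \cite{AP}; see also \cite{Vsurvey}. Manfredi and Vespri \cite{MV} obtained
boundary estimates and asymptotic results for the DNLE, and Stan and V\'azquez \cite{SV}
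proved the two theorems below. In the quasilinear case, Hynd and Lindgren \cite{HL} later
proved $L^p$ convergence for signed solutions in arbitrary bounded domains; this does not
control the relative error.

\medskip
\noindent\textbf{The main results.}

\medskip
\noindent\textbf{I. The degenerate case.} Let $\mu=1/(m(p-1)-1)$, and let $f$ be the
positive solution of $\Delta_pf^m+\mu f=0$ in $\Omega$ that vanishes on $\partial\Omega$.

\begin{theorem}\label{T1}\textbf{(Sharp rate in relative error)}
Let $m(p-1)>1$ and let $u$ be the weak solution of \eqref{DNLE}. There is
$C_0=C_0(p,m,N,u_0,\Omega)$ such that
\begin{equation}\label{rate0}
(1-C_0/t)\,f\le t^\mu u(t)\le f\qquad\text{in }\Omega,\text{ for all }t>0.
\end{equation}
Consequently, for each $t_0>0$ there is $C=C(p,m,N,u_0,\Omega,t_0)$ such that
\begin{equation}\label{rate}
|(1+t)^\mu u(t,x)-f(x)|\le C f(x)(1+t)^{-1}\qquad\text{for }t\ge t_0,\ x\in\Omega.
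\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} (i) The solutions $(t+s)^{-\mu}f$ show that the rate is optimal.

\noindent (ii) The proof does not use the uniqueness of $f$. Uniqueness follows by
applying \eqref{rate0} to $(1+t)^{-\mu}\tilde f$, where $\tilde f$ is any other profile.

\medskip
\noindent\textbf{II. The quasilinear case.} Let $\lambda_1$ be the first Dirichlet
eigenvalue of $-\Delta_p$, and let $f^m$ be the positive first eigenfunction with maximum
$1$. Thus $\Delta_pf^m+\lambda_1f=0$.

\begin{theorem}\label{T2}\textbf{(Convergence in relative error)}
Let $m(p-1)=1$ and let $u$ be the weak solution of \eqref{DNLE}. There is a unique
constant $c_*>0$ such that
\[
\lim_{t\to\infty}\left\|\frac{e^{\lambda_1t}u(t)}{c_*f}-1\right\|_{L^\infty(\Omega)}=0.
\]
\end{theorem}

\noindent\textbf{The method and earlier work.} As in \cite{AP,SV}, we prove Theorem
\ref{T1} by trapping $u$ between two separable solutions. The difficulty is to find one
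time $T$ at which $u(T)\ge cf$. In \cite{SV} this starts from the uniform convergence of
$t^\mu u$, whose proof needs B\'enilan--Crandall and smoothing estimates, a Lyapunov
functional, convergence of gradients in measure and H\"older regularity. The boundary is
then reached with Barenblatt solutions and with a second, non-explicit family of
self-similar solutions.

None of these tools enters our proof of Theorem \ref{T1}. A reflection shows that $u$
becomes bounded below on some ball. We place an explicit bump under $u$ there and slide
it to every position where it fits in $\Omega$. It remains a subsolution provided its
height decays exponentially in the distance travelled. This gives interior positivity and
the boundary estimate in one step, in both ranges of parameters.

The proof of Theorem \ref{T2} in \cite{SV} takes the two-sided boundary estimates of
\cite{MV} as given. Following \cite{BGV}, it then builds barriers for the equation of the
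relative error in a boundary layer, and approximates the domain from inside and outside.
We use instead the functions $e^{\pm Mt}f^{a(t)}$, which are barriers in the whole of
$\Omega$. One computation yields the upper boundary estimate and both halves of the
convergence in relative error.

The ingredients have well-known ancestors. The reflection is Aleksandrov's, in the form
used for the porous medium equation in \cite{CVW}. Barriers in slanted cylinders are a
classical device for the parabolic strong maximum principle, see \cite{BM} and its
references, and a decaying bump at rest is used in \cite{CV} to prove persistence of
positivity. What is needed here is a bump that can move in spite of the degeneracy and
still has $\phi^m$ vanishing linearly at its edge. The moving exponent $a(t)$ is suggested
by Gross's method \cite{Gr} and by the ground state estimates of Davies and Simon
\cite{DS}, where an inequality like \eqref{rosen} appears in Rosen's lemma. The monotone
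quantity in Section \ref{SQ} is taken from \cite{HL}.

\section{Positivity for $m(p-1)\ge1$}

\subsection{Preliminaries}

\noindent{\sc Notations.} We write $\sigma=m(p-1)$, $F=f^m$,
$d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega^r=\{x\in\Omega:d(x)\ge r\}$.
Inequalities for $u(t)$ are proved almost everywhere in $\Omega$, for each $t$. As $f$ is
continuous, the theorems then hold at every point for the precise representative of
$u(t)$.

\medskip
\noindent\textbf{1. The solution.} As in \cite{SV}, $u$ is the weak solution provided by
semigroup theory; see \cite{CL,AL,Otto}. For bounded $u_0\ge0$, $u(t)$ is the $L^1$ limit
as $n\to\infty$ of the $n$-th term of the scheme
\begin{equation}\label{scheme}
u_k-h\Delta_pu_k^m=u_{k-1},\qquad u_k^m\in W_0^{1,p}(\Omega),\qquad h=t/n,
\end{equation}
whose terms satisfy $0\le u_k\le\|u_0\|_\infty$. The limit belongs to
$C([0,\infty);L^1(\Omega))$, has $u^m\in L^p(0,\infty;W_0^{1,p}(\Omega))$, and solves the
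DNLE in distributions. The maps $u_0\mapsto u(t)$ form a semigroup of order-preserving
$L^1$ contractions, extended to integrable data by continuity.

\medskip
\noindent\textbf{2. Elliptic facts.} A bounded $W\in W_0^{1,p}(\Omega)$ with
$\Delta_pW\in L^\infty(\Omega)$ belongs to $C^1(\overline\Omega)$ \cite{Lie}. If moreover
$W\ge0$, $W\not\equiv0$ and $\Delta_pW\le0$, then $W>0$ in $\Omega$ and $\nabla W\ne0$ on
$\partial\Omega$ \cite{V84}. The first fact applies to $u_k^m$ for $k\ge1$. Both apply to
$F$, which exists as a bounded nontrivial solution by minimization \cite{DiS,Lin}. In
particular $F$ is comparable to $d$. The separable solutions of the DNLE are
\begin{equation}\label{sep}
(t+s)^{-\mu}f\quad\text{if }\sigma>1,\qquad ke^{-\lambda_1t}f\quad\text{if }\sigma=1
\qquad(s,k>0).
\end{equation}

\noindent\textbf{3. Comparison.} A nonnegative $\psi\in C^1([0,T];L^1(\Omega))$ is called
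a \emph{subsolution} if, for each $t\in(0,T]$, the function $\psi^m(t)$ lies in
$C(\overline\Omega)\cap W^{1,p}_{\rm loc}(\Omega)$, vanishes on $\partial\Omega$, and
$\psi_t\le\Delta_p\psi^m$ in $\mathcal D'(\Omega)$. In that case
\begin{equation}\label{comp}
\int_\Omega(\psi(t)-u(t))_+\le\int_\Omega(\psi(0)-u_0)_+\qquad(0\le t\le T).
\end{equation}
For a \emph{supersolution}, defined by $\psi_t\ge\Delta_p\psi^m$, the same holds with $u$
and $\psi$ exchanged. The scheme obeys comparison too: if two sequences solve the equation
in \eqref{scheme} on a bounded open set $D$, and are ordered in $D$ for $k=0$ and on
$\partial D$ for all $k\ge1$, then they are ordered in $D$ for all $k$. The standard
proofs are recalled in the Appendix.

\subsection{Inner positivity}

The next lemma is evident for continuous solutions. We prove it directly, so that no
parabolic regularity is needed.

\begin{lemma}\label{seed}\textbf{(Positivity on one ball)}
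For some $t_1>0$, $u(t_1)$ is bounded below by a positive constant on a ball contained in
$\Omega$.
\end{lemma}

\begin{proof}
Choose the origin and $\rho>0$ so that $B:=B_{4\rho}\Subset\Omega$ and $u_0\not\equiv0$ in
$B_\rho$. We may replace $u_0$ by the smaller datum $\min\{u_0,1\}\chi_{B_\rho}$. Then $u$
lies below one of the solutions \eqref{sep}, so $\|u(t)\|_1\to0$. Let $U$ be the solution
of the Dirichlet problem in $B$ with this datum, and let $U_k$ be its scheme. Comparing
the schemes in $B$ gives $U\le u$.

Fix $x\in B_\rho$ and $y\in A:=B\setminus\overline{B}_{3\rho}$. Let $R$ be the reflection
that exchanges $x$ and $y$, and let $D=\{\xi\in B:|\xi-y|<|\xi-x|\}$. Every point of
$B_\rho$, the origin included, is closer to $x$ than to $y$. Hence $U_0=0$ in $D$ and
$R(D)\subset B$. At each point of $\partial D$, either $U_k=0$ or $U_k=U_k\circ R$.
Therefore $U_k\le U_k\circ R$ in $D$, and so $U_k(y)\le U_k(x)$. Averaging in $y$ and
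passing to the limit, we get
\[
u(t)\ge U(t)\ge\frac1{|A|}\int_AU(t)\qquad\text{in }B_\rho .
\]
Suppose the last integral vanished for all $t$. Testing the equation of $U$ with a
function in $C_c^\infty(B)$ equal to $1$ on $B_{3\rho}$ would give
$\int_BU(t)=\int_Bu_0>0$ for all $t$. This contradicts $\|u(t)\|_1\to0$.
\end{proof}

\subsection{Positivity up to the boundary}

\begin{lemma}\label{bump}\textbf{(The bump)}
Let $r>0$, $p'=p/(p-1)$ and $0<\theta<\min\{1,1/m\}$. Define $\phi\ge0$ on $\R^N$ by
\[
\phi^m=z+\frac{z^{1+\theta}}{1+\theta},\qquad z(x)=\frac1{p'}\,(r^{p'}-|x|^{p'})_+ .
\]
Then $\phi\in W^{1,1}(\R^N)$, and there is $K>0$ such that
\begin{equation}\label{bumpineq}
\Delta_p\phi^m\ge|\nabla\phi|-K\phi\qquad\text{in }\mathcal D'(\R^N).
\end{equation}
\end{lemma}

\begin{proof}
In $B_r$ we have $|\nabla z|^{p-2}\nabla z=-x$, so the flux
$|\nabla\phi^m|^{p-2}\nabla\phi^m$ equals $-(1+z^\theta)^{p-1}x$. Hence, in $B_r$,
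\[
\Delta_p\phi^m=\theta(p-1)(1+z^\theta)^{p-2}|x|^{p'}z^{\theta-1}-N(1+z^\theta)^{p-1},
\qquad|\nabla\phi|\le Cz^{\frac1m-1}.
\]
Both functions are integrable, and $\phi$ is continuous, so $\phi\in W^{1,1}(\R^N)$. The
difference $\Delta_p\phi^m-|\nabla\phi|$ is continuous in $B_r$ and, by the choice of
$\theta$, tends to $+\infty$ as $|x|\to r$. Its negative part is therefore bounded and
supported in a compact subset of $B_r$, where $\phi$ has a positive minimum. This gives
\eqref{bumpineq} in $B_r$ for large $K$. Across $\partial B_r$ the radial component of the
flux jumps from $-r$ up to $0$, which only adds a positive measure to $\Delta_p\phi^m$.
\end{proof}

\begin{pro}\label{pos}\textbf{(Lower bound by the profile)}
There are $T,c>0$, depending only on $p,m,N,u_0$ and $\Omega$, such that $u(T)\ge cf$ in
$\Omega$.
\end{pro}

\begin{proof}
Let $t_1$ and $B_\rho(x_0)$ be given by Lemma \ref{seed}. Since $\Omega$ is smooth and
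connected, we can fix $r\in(0,\rho)$ and $L>0$ with the following properties (see
Subsection \ref{geom}):
\begin{itemize}
\item[(a)] every $y\in\Omega^r$ is the endpoint of a $C^1$ path $\gamma:[0,L]\to\Omega^r$
with $\gamma(0)=x_0$ and $|\gamma'|\le1$;
\item[(b)] $\operatorname{dist}(x,\Omega^r)=(r-d(x))_+$ for $x\in\Omega$.
\end{itemize}
Take $\phi$ and $K$ from Lemma \ref{bump}, and $\varepsilon>0$ with
$\varepsilon\phi(\cdot-x_0)\le u(t_1)$. Define the position $\eta(t)$ and the height
$a(t)$ by
\[
a=\varepsilon e^{-K\eta},\qquad \eta'=a^{\sigma-1},\qquad\eta(0)=0.
\]
Then $a'=-Ka^\sigma$, and $\eta$ reaches $L$ at the finite time
$t_2=\int_0^L(\varepsilon e^{-K\eta})^{1-\sigma}d\eta$. Given $y$ and $\gamma$ as in (a),
put
\[
\psi(t,x)=a(t)\,\phi\big(x-\gamma(\eta(t))\big),\qquad0\le t\le t_2 .
\]
This function vanishes on $\partial\Omega$, and it is $C^1$ in time with values in $L^1$
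because $\phi\in W^{1,1}$. It is a subsolution, since by \eqref{bumpineq}
\[
\psi_t=a^\sigma(-K\phi-\gamma'\cdot\nabla\phi)\le a^\sigma\Delta_p\phi^m=\Delta_p\psi^m .
\]
So $u(T)\ge\varepsilon e^{-KL}\phi(\cdot-y)$ at the time $T=t_1+t_2$, which does not
depend on $y$. Now $\phi^m(x-y)\ge r^{p'-1}(r-|x-y|)/p'$. Taking the supremum over a
countable dense set of points $y\in\Omega^r$ and using (b), we find
$u^m(T)\ge c'\min\{d,r\}$ with $c'>0$. Since $f^m$ is bounded and $f^m\le Cd$, the
proposition follows.
\end{proof}

\section{The rate for $m(p-1)>1$. Proof of Theorem \ref{T1}}

\noindent\textbf{1. Upper bound.} By \eqref{comp} for the supersolution $(t+s)^{-\mu}f$,
\[
\int_\Omega\big(u(t)-(t+s)^{-\mu}f\big)_+\le\int_\Omega(u_0-s^{-\mu}f)_+ .
\]
As $s\to0$ the right-hand side tends to $0$ by dominated convergence. Thus
$t^\mu u(t)\le f$ for all $t>0$.

\medskip
\noindent\textbf{2. Lower bound.} Take $T$ and $c$ from Proposition \ref{pos} and put
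$s=c^{-1/\mu}$. Comparison from time $T$ gives $u(t)\ge(t-T+s)^{-\mu}f$, and so
\[
t^\mu u(t)\ge(1+s/t)^{-\mu}f\ge(1-\mu s/t)f\qquad\text{for }t\ge T.
\]
For $t<T$ we have $t^\mu u(t)\ge0\ge(1-T/t)f$. This proves \eqref{rate0} with
$C_0=\max\{\mu s,T\}$. Finally, \eqref{rate0} gives
\[
|(1+t)^\mu u(t)-f|\le\big[(1+1/t)^\mu-1+C_0/t\big]f,
\]
and the bracket is at most $C/(1+t)$ for $t\ge t_0$. This is \eqref{rate}. \qed

\section{The quasilinear case. Proof of Theorem \ref{T2}}\label{SQ}

Let now $m(p-1)=1$, so that $f=F^{p-1}\le1$. The function $v=e^{\lambda_1t}u$ solves
\begin{equation}\label{veq}
v_t=\Delta_pv^m+\lambda_1v .
\end{equation}
This equation inherits the comparison principle, is invariant under multiplication by
positive constants, and has the stationary solutions $kf$.

\subsection{Preliminary facts}

We use four standard results.
\begin{itemize}
\item[(F1)] \emph{Smoothing} \cite{BG}: $u(t)\in L^\infty(\Omega)$ for every $t>0$.
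\item[(F2)] \emph{Energy identity} \cite[Section 2]{HL}: for $w=v^m$, the function
$t\mapsto\int_\Omega w^p$ is locally absolutely continuous in $t>0$, and
\[
\frac{p-1}{p}\,\frac{d}{dt}\int_\Omega w^p=-E[w(t)],\qquad
E[W]:=\int_\Omega|\nabla W|^p-\lambda_1\int_\Omega|W|^p .
\]
\item[(F3)] \emph{Simplicity of $\lambda_1$} \cite{Lin}: $E\ge0$ on $W_0^{1,p}(\Omega)$,
and $E$ vanishes only at the multiples of $F$.
\item[(F4)] \emph{Interior H\"older estimate} \cite[Theorem 1.1]{BDL}: if $W\ge0$ is a
bounded weak solution of $(W^{p-1})_t=\Delta_pW$ in $(t-1,t+1)\times\Omega$ and
$\Omega'\Subset\Omega$, then $|W(t,x)-W(t,y)|\le C\|W\|_\infty|x-y|^\beta$ for
$x,y\in\Omega'$. Here $C,\beta>0$ depend only on $p,N,\Omega$ and $\Omega'$.
\end{itemize}

\subsection{Construction of the barriers}

For $a,b\in[0,2]$ set
\[
g(a)=\big(a^{p-1}|1-a|\big)^{1/p},\qquad\tau(b)=\left|\int_b^1\frac{da}{g(a)}\right| .
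\]
Both singularities of $1/g$ are integrable. So $\tau$ is finite, and $\tau(b)\to0$ as
$b\to1$.

\begin{lemma}\label{power}\textbf{(Upper and lower barriers)}
There is $M=M(p,\Omega)$ such that, for all $k,s>0$:
\begin{itemize}
\item[(i)] if $0\le b<1$ and $v(s)\le kf^b$, then $v(t)\le ke^{M\tau(b)}f$ for all
$t\ge s+\tau(b)$;
\item[(ii)] if $1<b\le2$ and $v(s)\ge kf^b$, then $v(t)\ge ke^{-M\tau(b)}f$ for all
$t\ge s+\tau(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell=\log(1/f)\ge0$ and $P=(p-1)|\nabla F|^p/F^p$. Since $\nabla F\ne0$ on
$\partial\Omega$, we have $P/\ell^p\to\infty$ at the boundary. Hence, for some $C_1>0$,
\begin{equation}\label{rosen}
\ell^p\le P+C_1\qquad\text{in }\Omega.
\end{equation}
Take the upper signs in case (i) and the lower signs in case (ii). Let $a(t)$,
$0\le t\le\tau(b)$, be the strictly monotone solution of $a'=\pm g(a)$ going from $b$ to
$1$, and put
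\[
V(t,x)=ke^{\pm Mt}f(x)^{a(t)} .
\]
As $\ell\in L^1(\Omega)$, we have $V\in C^1([0,\tau(b)];L^1(\Omega))$. For $t>0$, $V^m$
lies in $C(\overline\Omega)\cap C^1(\Omega)$ and vanishes on $\partial\Omega$. Its flux is
$ke^{\pm Mt}a^{p-1}f^{a-1}|\nabla F|^{p-2}\nabla F$, so the equation
$\Delta_pF=-\lambda_1f$ gives
\[
\Delta_pV^m=a^{p-1}\big[(a-1)P-\lambda_1\big]V .
\]
Since $a^{p-1}(1-a)=\pm g^p$, it follows that
\[
\frac{V_t-\Delta_pV^m-\lambda_1V}{V}=\pm\big(M-g\ell+g^pP\big)+\lambda_1(a^{p-1}-1).
\]
By \eqref{rosen}, $g\ell\le1+g^p\ell^p\le1+g^pP+g^pC_1$. Both $g^p$ and $|a^{p-1}-1|$ are
at most $2^{p-1}$. With $M=1+2^{p-1}(C_1+\lambda_1)$, the function $V$ is therefore a
supersolution of \eqref{veq} in case (i) and a subsolution in case (ii). Comparing
$v(s+\cdot)$ with $V$ gives the claim at $t=s+\tau(b)$. It persists afterwards because
multiples of $f$ are stationary.
\end{proof}

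\subsection{Convergence of the relative error}

\noindent\textbf{1. Two-sided bound.} By (F1), Lemma \ref{power}(i) applies with $b=0$ and
$s=1$. Together with Proposition \ref{pos} and comparison, this gives $c_0,c_1>0$ such
that
\begin{equation}\label{two}
c_0f\le v(t)\le c_1f\qquad\text{for all large }t.
\end{equation}

\noindent\textbf{2. Inner convergence along one sequence.} By (F2) and (F3), $E[w(t)]$ is
nonnegative and integrable on $(1,\infty)$. Choose $t_n\to\infty$ with
$w(t_n)\in W_0^{1,p}(\Omega)$ and $E[w(t_n)]\to0$. By \eqref{two}, this sequence is
bounded in $W_0^{1,p}(\Omega)$. By \eqref{two} and (F4), applied to
$e^{m\lambda_1t_n}u^m$, it is locally equicontinuous. A subsequence therefore converges
weakly in $W_0^{1,p}(\Omega)$, strongly in $L^p(\Omega)$ and locally uniformly. The limit
has $E\le0$, so it is a multiple of $F$. Thus $v(t_n)\to c_*f$ locally uniformly in
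$\Omega$, for some $c_*\in[c_0,c_1]$.

\medskip
\noindent\textbf{3. All times, up to the boundary.} Fix $\delta\in(0,1)$. For $n$ large,
\begin{equation}\label{start}
(1-\delta)c_*f^{1+\delta}\le v(t_n)\le(1+\delta)c_*f^{1-\delta}\qquad\text{in }\Omega.
\end{equation}
Indeed, where $f^\delta\le c_0/c_1$ this follows from \eqref{two}. The rest of $\Omega$ is
relatively compact, so there $v(t_n)/(c_*f)\to1$ uniformly, while
$f^{1+\delta}\le f\le f^{1-\delta}$. Applying Lemma \ref{power} to \eqref{start} for one
such $n$, we obtain
\[
(1-\delta)e^{-M\tau(1+\delta)}\le\frac{v(t)}{c_*f}\le(1+\delta)e^{M\tau(1-\delta)}
\qquad\text{in }\Omega,\text{ for all large }t.
\]
Both bounds tend to $1$ as $\delta\to0$. This proves the convergence, and $c_*$ is unique
because it is the limit of $v(t)/f$. \qed

\section{Appendix}

\subsection{The comparison principle}

Let $D$ be a bounded open set and $h>0$. Let $y,z\in C(\overline D)$ be nonnegative, with
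$y^m,z^m\in W^{1,p}_{\rm loc}(D)$ and $y\le z$ on $\partial D$. For $G\in L^1(D)$,
\begin{equation}\label{ell}
y-z-h(\Delta_py^m-\Delta_pz^m)\le G\ \text{ in }\mathcal D'(D)
\quad\Longrightarrow\quad\int_D(y-z)_+\le\int_DG_+ .
\end{equation}
To see this, test with $\min\{1,(j(y^m-z^m)-1)_+\}$, which has compact support in $D$. The
gradient term is nonnegative because $\xi\mapsto|\xi|^{p-2}\xi$ is monotone. Drop it and
let $j\to\infty$. Comparison for the scheme follows from \eqref{ell} by induction on $k$.

For \eqref{comp} we may assume that $u_0$ is bounded. Put $h=t/n$ and $\psi_k=\psi(kh)$.
Then
\[
\psi_k-h\Delta_p\psi_k^m\le\psi_k-h\psi_t(kh)=\psi_{k-1}+e_k,\qquad\max_k\|e_k\|_1=o(h).
\]
By \eqref{ell}, $\int(\psi_k-u_k)_+\le\int(\psi_{k-1}-u_{k-1})_++\|e_k\|_1$. Sum over
$1\le k\le n$ and let $n\to\infty$. Supersolutions are treated in the same way.

\subsection{The sets $\Omega^r$}\label{geom}

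For small $r$, the collar $\{d<2r\}$ is fibred by the inner normal segments, along which
$d$ is the arc length, and $d$ is $C^2$ there \cite[Section 14.6]{GT}. Moving each $x$
inwards along its normal by the amount $(r-d(x))_+$ defines a continuous retraction of
$\Omega$ onto $\Omega^r$. Since $d$ is $1$-Lipschitz, this proves property (b) in the
proof of Proposition \ref{pos}. It also shows that $\Omega^r$ is connected. Being a
compact $C^2$ manifold with boundary, $\Omega^r$ is then connected by piecewise $C^1$
paths of uniformly bounded length. Parametrizing such a path so that it comes to rest at
its corners gives (a).

\section{Comments and open problems}

\noindent$\bullet$ The standing assumptions that $u_0\not\equiv0$ and that $\Omega$ is
connected cannot be dropped, since $u$ vanishes for all time on a component where $u_0$
vanishes.

\noindent$\bullet$ The constant in Theorem \ref{T1} is explicit once a ball of positivity
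is known. It is computed from $t_1,\varepsilon,r,K,L$ and the Lipschitz constant of $f^m$.

\noindent$\bullet$ Stan and V\'azquez ask for a rate of convergence when $m(p-1)=1$. Our
proof does not give one. Lemma \ref{power} is quantitative, but the inner convergence is
obtained by compactness.

\medskip
\noindent\textbf{Keywords.} Doubly nonlinear equation, relative error, barriers,
comparison principle.

\noindent\textbf{Mathematics Subject Classification.} 35B40, 35B51, 35K65, 35K92.

\end{document}
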